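\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Nn}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title{The spectral genus of constrained Willmore minimisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
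A torus which minimises the Willmore energy in its conformal class, with energy below $8\pi$, has a spectral curve of finite genus. We bound this genus independently of the conformal class: it is at most six for minimisers in the 4--sphere, and at most nine for minimisers in the 3--sphere. Below $8\pi$, this reduces the constrained Willmore problem for tori to a problem on algebraic curves of bounded genus. For the proof we show that a spectral curve of larger genus lies on a real quadric of rank three which opens its real double points at no first order cost in energy. In the 3--sphere we choose the quadric so that the deformed curve still gives a surface of codimension one.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Willmore energy} measures the bending of a surface and serves as a model for elastic membranes. Since it is M\"obius invariant, it is natural to ask for the best shape of a given Riemann surface, that is, for a conformal immersion of least energy. The critical points of this problem are the \emph{constrained Willmore surfaces} \cite{BPP1}. They include the surfaces of constant mean curvature (CMC) in space forms.

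For tori the problem has been studied both by analysis and by integrable systems. On the analytic side, a smooth minimiser exists in every conformal class in which the infimum is below $8\pi$, \cite{KS,KL,Riv}. The least energy over all classes is attained by the Clifford torus, by \cite{MN} in the 3--sphere and by \cite{NW} in any codimension. Minimisers have been identified in certain classes near the square one \cite{LY,NS,HN}, and the isothermic constrained Willmore tori in $S^3$ below $8\pi$ are classified in \cite{HHN}. In a general conformal class the minimiser is unknown.

On the integrable side, a constrained Willmore surface has an associated family of flat connections of rank four. For a CMC surface, Leschke \cite{Le} shows that this family, the isothermic family and the rank two family of the Gauss map determine each other's parallel sections algebraically. For a general constrained Willmore torus only the rank four family is available. The eigenvalues of its holonomy form the \emph{spectral curve}, which also parametrises closed Darboux transforms \cite{BLPP}. By theorems of Schmidt \cite{Sch} and Bohle \cite{Bo} its genus, the \emph{spectral genus}, is finite.

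To find minimisers by this theory one needs to know which genera have to be examined. For CMC tori the spectral genus is bounded in terms of the area \cite{FLPP} and of the Morse index \cite{Ro}. Both results depend on the rank two family, whose spectral curve is hyperelliptic. To our knowledge no bound has been available for general constrained Willmore minimisers, although a small genus is expected. Taimanov \cite{Ta} conjectured that minimisers have the least spectral genus possible in their class. Heller and Pedit \cite{HP} proposed equivariant minimisers of spectral genus two in $S^3$. The preprint \cite{Sch} solves a relaxed problem by curves of low genus, with a result which is stated to be sharp in $S^3$ for rectangular classes and conjectured to be sharp in $S^4$ for all classes.

In this paper we give a bound which holds in all conformal classes at once: \emph{a minimiser with energy below $8\pi$ has spectral genus at most six in $S^4$, and at most nine in $S^3$.} We assume no symmetry and no isothermicity. In $S^4$ the infimum never exceeds $8\pi$, \cite{LS}, so that there the energy assumption only omits classes in which the infimum equals $8\pi$. We do not identify the minimisers, and we do not claim that the bounds are optimal.

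We follow Schmidt's strategy \cite{Sch} of varying the spectral curve instead of the surface, and of opening its singularities. To this end we explain in Section \ref{sec:tori} how a deformed curve gives a competing torus. The constructions are those of finite gap theory, see \cite{Ta,Sch,Mc}, and we include proofs of the statements which we need.

The new ingredient appears in Section \ref{sec:four}. A spectral curve has infinitely many real double points. Each of them may only be opened in one direction, since the deformed curve must not have real points, and in general this costs energy. Let $\varphi$ be the Cayley transform of the spectral parameter. If the genus is large, there is a real differential $\omega$ such that $\omega$, $\varphi\omega$ and $\varphi^2\omega$ are holomorphic. We write these as residues of functions $R_0,R_1,R_2$ on the space of multipliers. Then the discriminant $R_1^2-R_0R_2$ has only a simple pole along the curve, so that it is an infinitesimal deformation. It opens no real singularity in the forbidden direction and all distant ones in the permitted direction, and it does not change the energy. This leaves room for a correction which lowers the energy.

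In the 3--sphere there is a further obstruction: the deformed curve has to satisfy a parity condition on its curves of unitary multipliers, and opening a crossing of these curves may violate it. In Section \ref{sec:three} we use the Hermitian forms preserved by the associated family to choose $\omega$ so that this does not happen.

\section{Preliminaries}

We collect the results on conformal tori and on plane curves which will be used. For the quaternionic description of surfaces in $S^4=\H\P^1$ we refer to \cite{BFLPP,FLPP}.

\subsection{Constrained Willmore tori}

We fix a torus $T^2=\C/\Gamma$ with Euclidean area $|T^2|$. The Willmore energy of $f:T^2\to S^n$ is $W(f)=\int(|H|^2+1)\,dA$. We denote by $w_n$ its infimum over smooth conformal immersions of $T^2$, and call such an immersion a \emph{minimiser in $S^n$} if $W(f)=w_n$.

\begin{theorem}[\cite{KS,KL,Riv}]\label{thm:analysis}
If $w_n<8\pi$, then minimisers exist and are constrained Willmore, and $w_n$ is also the infimum over $W^{2,2}$ conformal immersions.

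Moreover, a sequence of conformal immersions of $T^2$ with $W\le W_0<8\pi$ has a subsequence which converges, after M\"obius transformations and locally uniformly away from finitely many points, to a $W^{2,2}$ conformal immersion with $W\le W_0$.
\end{theorem}

Let $f:T^2\to S^4$ be constrained Willmore, with line bundle $L\subset T^2\times\H^2$, conformal Gauss map $S$, Hopf fields $A,Q$ and Lagrange multiplier $\eta$. Put $2{*}A_\circ=2{*}A+\eta$ and $2{*}Q_\circ=2{*}Q+\eta$. The \emph{associated family} $d_\mu$, $\mu\in\C_*$, is a holomorphic family of flat ${\rm SL}(4,\C)$--connections with $d_1=d$. For $\mu=e^{i\theta}$ it is quaternionic, and by \cite[Section 2.4]{Bo} it satisfies the gauge relation
\begin{equation}\label{eq:family}
d_\mu=d+(e^{\theta S}-1)A_\circ=e^{\theta S/2}\cdot\big(d+Q_\circ(e^{\theta S}-1)\big)\,.
\end{equation}

\subsection{The spectral curve}

We write the elements of the space of multipliers $X=\Hom(\Gamma,\C_*)$ as $\gamma\mapsto e^{x\gamma+y\bar\gamma}$. Then
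\[
X=\C^2/\{(\lambda,-\bar\lambda)\mid\lambda\in\Lambda\}\,,\qquad
\Lambda=\{\lambda\in\C\mid\Im(\lambda\Gamma)\subset\pi\Z\}\,.
\]
Complex conjugation of multipliers is $\rho(x,y)=(\bar y,\bar x)$, and inversion is $\sigma(x,y)=(-x,-y)$. The function $s=x+\bar y$ is well defined and proper on $X$. Points, functions and forms are called \emph{real} if they are real with respect to $\rho$, and \emph{even} if they are invariant under $\sigma$. The form $\Omega=i\,dx\wedge dy$ is real and even.

\begin{definition}
\emph{Spectral data} on $T^2$ consist of a compact connected Riemann surface $\Sigma$, an antiholomorphic involution $\rho$ without fixed points, two points $o$ and $\infty=\rho(o)$, and a holomorphic map $h:\Sigma\setminus\{o,\infty\}\to X$ with $h\circ\rho=\bar h$. We require that $h$ has a lift $(x,y)$ near $o$ such that $1/x$ is a coordinate centred at $o$ and
\[
y=y_0+\frac cx+O(x^{-2})\,.
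\]
The \emph{energy} of the data is $W(\Sigma)=-4c\,|T^2|$. A \emph{closing divisor} is a $\rho$--invariant effective divisor on $\Sigma\setminus\{o,\infty\}$ on which all functions $h_\gamma-1$, $\gamma\in\Gamma$, vanish.
\end{definition}

Near $\infty$ we always use the lift obtained from the one at $o$ by applying $\rho$.

\begin{example}
Let $\Gamma=2\pi(\Z+i\Z)$, and let $\epsilon\in X$ be $-1$ on both generators. The Clifford torus has $\Sigma=\C\P^1$ and
\[
h_\gamma(\xi)=\epsilon_\gamma\exp\Big(\xi\gamma-\frac{\bar\gamma}{8\xi}\Big)\,,\qquad \rho(\xi)=-\frac1{8\bar\xi}\,.
\]
The energy is $2\pi^2$, and the four points $\xi=\frac14(\pm1\pm i)$ form a closing divisor.
\end{example}

\begin{theorem}[\cite{GS,BPP2,Bo}]\label{thm:curve}
Let $f:T^2\to S^4$ be constrained Willmore with $W(f)<8\pi$. Then its spectral curve gives spectral data with $W(\Sigma)=W(f)$, and $h$ is the normalisation of an analytic curve $Y\subset X$.

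The spectral parameter is a meromorphic function $\mu$ on $\Sigma$ of degree $4$ or $2$, with $\mu\circ\rho=1/\bar\mu$ and $\mu(o)\in\{0,\infty\}$. The joint eigenvalues of the holonomy of $d_{\mu_0}$ are the multipliers $h(p)$ with $\mu(p)=\mu_0$, together with two trivial ones if the degree is $2$.
\end{theorem}

\begin{proof}
By \cite{LY} the torus is embedded, so that its normal bundle has degree zero. Superconformal tori and Euclidean minimal tori with planar ends have $W\ge8\pi$. Thus \cite[Sections 3--5]{Bo} and the energy formula of \cite{GS,BPP2} give all statements, provided that $\Sigma$ is connected.

Otherwise $o$ and $\infty$ lie on different components \cite{BPP2}. On the component of $o$ the map $y$ to $\C/\bar\Lambda$ is holomorphic, of degree $k$ say. Since $d\bar y\wedge dy=d(s\,dy)$, Stokes' theorem gives $-\pi c=k\pi^2/|T^2|$. Hence $W(f)=4\pi k$, which contradicts $4\pi<W(f)<8\pi$.
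\end{proof}

The two ends of $Y$ are graphs which are asymptotic to the lines $y=y_0$ and $x=\bar y_0$. Each end is embedded. By the implicit function theorem they meet in exactly one transversal double point for each large $\lambda\in\Lambda$, which is real by uniqueness. Its preimages are $p_\lambda$ and $\rho(p_\lambda)$, where
\begin{equation}\label{eq:nodes}
x(p_\lambda)=\bar y_0+\lambda+O(|\lambda|^{-1})\,.
\end{equation}
We call these the \emph{distant nodes}. There are only finitely many other singular points, and we may add finitely many distant nodes to them when convenient.

Since $\rho$ has no fixed point on $\Sigma$, every real point of $Y$ is singular, and thus isolated in the real part of $X$. At such a point we always choose a real local equation $F$ of $Y$ which is \emph{positive} at the other real points nearby. We do the same for the strict transform of $Y$ under a blow--up.

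\subsection{Tori in the 3--sphere}

A round 3--sphere in $\H\P^1$ is the set of null lines of an indefinite Hermitian form $B$ on $\H^2$. The following symmetry is known, see \cite{Sch,He}, and we will also need the forms $B_\theta$ which produce it.

\begin{lemma}\label{lem:sigma}
Let $f$ in Theorem \ref{thm:curve} take values in $S^3$. Then $\eta$ can be chosen so that the non--degenerate Hermitian form $B_\theta=B(\cdot,e^{-\theta S/2}\cdot)$ is $d_\mu$--parallel for $\mu=e^{i\theta}$. Moreover, $\sigma$ lifts to an involution of $\Sigma$ which commutes with $\rho$, fixes $o$ and satisfies $\mu\circ\sigma=\mu$.
\end{lemma}

\begin{proof}
The form $B$ identifies $f$ with its dual surface. By \cite[Section 2.4]{Bo} the adjoints satisfy $S^*=S$ and $Q=-A^*$, and $-\eta^*$ is a Lagrange multiplier too. Replacing $\eta$ by $\frac12(\eta-\eta^*)$ we obtain $Q_\circ=-A_\circ^*$. Then $d+Q_\circ(e^{\theta S}-1)$ is the connection adjoint to $d_\mu$, and \eqref{eq:family} gives the first claim.

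Hence for $|\mu|=1$ the eigenvalues of the holonomy are invariant under inversion. The remaining claims follow by analytic continuation.
\end{proof}

\subsection{Residues on plane curves}

Let $C=\{F=0\}$ be a reduced curve in a complex surface with a holomorphic volume form $J\,du\wedge dv$. For $R=D/F$ with holomorphic $D$ we write
\[
\Res R=\frac{DJ\,du}{F_v}\Big|_C
\]
for the Poincar\'e residue. These differentials are the local sections of the dualising sheaf $K_C$, and $\Res R=0$ if and only if $R$ is holomorphic. Every holomorphic differential on the normalisation is a section of $K_C$. For such a differential the numerator $D$ lies in the adjoint ideal, so that it vanishes at least to order $m-1$ at a point of multiplicity $m$, see \cite{Se,ACGH}.

\begin{lemma}\label{lem:local}
Let $P$ be a singular point of $C$. Let the differential $\alpha$ and the function $\chi$ be holomorphic on the normalisation near $P$, and let $\Res(D_k/F)=\chi^k\alpha$ for $k=0,1,2$. Then
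\[
\delta=\frac{D_1^2-D_0D_2}{F}
\]
is holomorphic. If $P$ has multiplicity at least three, then $\delta(P)=0$. If $F=v^2\pm u^{2l}$ and $p,q$ are the two preimages of $P$, then
\begin{equation}\label{eq:local}
\delta(P)=-\frac{(\chi(p)-\chi(q))^2}{J(P)^2}\,\frac{\alpha}{du}(p)\,\frac{\alpha}{du}(q)\,.
\end{equation}
\end{lemma}

\begin{proof}
The numerator of $\delta$ vanishes on $C$, and it has order at least $2m-2$ at $P$. This gives the first two claims.

In the last case write $D_k\equiv b_k(u)v+e_k(u)$ modulo $F$, where $e_k(0)=0$. Restriction to $u=0$ gives $\delta(P)=(b_1^2-b_0b_2)(0)$. Adding the residues on the two branches gives
\[
J(P)\,b_k(0)=\chi(p)^k\frac{\alpha}{du}(p)+\chi(q)^k\frac{\alpha}{du}(q)\,,
\]
and \eqref{eq:local} follows.
\end{proof}

\section{Tori from spectral data}\label{sec:tori}

In this section we construct conformal tori from arbitrary spectral data of genus $g$. We also obtain restrictions on the singularities of a spectral curve with energy below $8\pi$.

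\subsection{The Dirac equation}

A line bundle $M$ on $\Sigma$ is \emph{quaternionic} if $\rho$ lifts to an antilinear map $j$ of $M$ with $j^2=-1$. Such bundles exist in every degree congruent to $g-1$ modulo $2$, and they form totally real tori of dimension $g$ in the Picard variety, \cite{GH}.

For $z\in\C$ let $H^0_z(M)$ be the space of holomorphic sections $\psi$ of $M$ over $\Sigma\setminus\{o,\infty\}$ such that $e^{-xz-y\bar z}\psi$ extends holomorphically into $o$ and $\infty$. This is $H^0(M\otimes M_z)$ for a family $M_z$ of real line bundles of degree zero. Multiplication by $h_\gamma$ maps $H^0_z(M)$ onto $H^0_{z+\gamma}(M)$.

\begin{lemma}\label{lem:generic}
Almost every quaternionic bundle $M$ of degree $g-1$ satisfies $H^0_z(M)=0$ for all $z$.
\end{lemma}

\begin{proof}
The space of sections of a quaternionic bundle has even dimension. By Martens' theorem \cite{ACGH}, the bundles of degree $g-1$ with $h^0\ge2$ form a set of complex dimension at most $g-3$, which is empty for $g\le2$. Its quaternionic points have real dimension at most $g-3$. Their translates by the bundles $M_{-z}$ therefore have real dimension at most $g-1$.
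\end{proof}

Let $M$ be quaternionic of degree $g+1$ with $H^0_z(M(-o-\infty))=0$ for all $z$. Trivialise $M$ by a section $e$ near $o$ and by $je$ near $\infty$. Then there is a unique $\psi_1\in H^0_z(M)$ with expansions
\[
\psi_1=e^{xz+y\bar z}\Big(1+\frac ax+\dots\Big)\ \text{ at } o\,,\qquad
\psi_1=e^{xz+y\bar z}\Big(\frac by+\dots\Big)\ \text{ at }\infty\,.
\]
Put $\psi_2=j\psi_1$. By uniqueness $\psi_k(z+\gamma)=h_\gamma\psi_k(z)$, the coefficients $a,b$ are smooth functions on $T^2$, and
\begin{equation}\label{eq:dirac}
(\partial_{\bar z}-y_0)\psi_1=b\,\psi_2\,,\qquad(\partial_z-\bar y_0)\psi_2=-\bar b\,\psi_1\,.
\end{equation}
This equation defines a quaternionic holomorphic line bundle of degree zero on $T^2$. The coefficient of $1/x$ in the first equation gives $c+a_{\bar z}=-|b|^2$, so that the Willmore energy of the bundle is
\begin{equation}\label{eq:energy}
4\int_{T^2}|b|^2=W(\Sigma)\,.
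\end{equation}
In particular, $W(\Sigma)$ is real. We also note that the sections $\partial_z^k\psi_1$ and $\partial_{\bar z}^k\psi_2$, $0\le k\le l$, form a basis of $H^0_z(M(lo+l\infty))$.

\begin{prop}\label{prop:plucker}
If there is a closing divisor $\Delta$ of degree $2n$, then
\[
W(\Sigma)\ge4\pi k(n-k)\,,\qquad 0\le k\le n\,.
\]
\end{prop}

\begin{proof}
A linear form $\ell$ on $M|_\Delta$ gives the periodic solution $(\ell\psi_1,\ell\psi_2)$ of \eqref{eq:dirac}. If this solution vanishes, then $\ell$ annihilates $H^0_z(M(lo+l\infty))$ for all $l$, so that $\ell=0$. Hence the periodic solutions have quaternionic dimension at least $n$.

There is thus a $k$--dimensional linear system which vanishes at a given point to order $n-k$. Its Weierstrass order is at least $k(n-k)$. For a bundle of degree zero on a torus, the Pl\"ucker formula \cite{FLPP} bounds the energy from below by $4\pi$ times this order.
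\end{proof}

We may apply this to a sublattice of $\Gamma$, which multiplies the energy by the index. The first part of the following corollary is the argument of \cite{FLPP} for CMC tori.

\begin{cor}\label{cor:mult}
Let $f$ be as in Theorem \ref{thm:curve}.
\begin{enumerate}
\item If $\mu$ has degree $2$, then $g\le5$.
\item If $\mu$ has degree $4$, then $Y$ has multiplicity $4$ at $1\in X$, and the pull--back of this point to $\Sigma$ is the divisor $\Delta=\mu^*(1)$. At the three points of order two in $X$ the multiplicity of $Y$ is at most $2$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case the hyperelliptic involution inverts $h$, since the holonomy has determinant one. Its fixed points other than $o,\infty$ form a closing divisor of degree at least $2g$ for the lattice $2\Gamma$. For $g\ge6$ we would obtain $4W\ge36\pi$.

In the second case the holonomy is $1+O(\mu-1)$, so that $\mu^*(1)$ is a closing divisor. The multiplicity of a real point of $Y$ is the degree of its pull--back, which is even. Multiplicity at least $6$ at $1$ would give $W\ge8\pi$. If a point of order two had multiplicity at least $4$, its kernel in $\Gamma$ would have a closing divisor of degree $8$, and $2W\ge16\pi$.
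\end{proof}

\subsection{Tori in the 4--sphere}

\begin{theorem}[see also \cite{Sch,Mc}]\label{thm:four}
Spectral data with a closing divisor $\Delta$ of degree $4$ give a conformal immersion $f:T^2\to S^4$ with $W(f)=W(\Sigma)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generic}, almost every quaternionic bundle $M$ of degree $g+3$ satisfies
\begin{equation}\label{eq:nonspecial}
H^0_z(M(-\Delta))=H^0_z(M(-2o-2\infty))=0
\end{equation}
for all $z$. Let $\psi_1,\psi_2$ be the sections given by $M(-o-\infty)$. Restriction to $\Delta$ is an isomorphism from $H^0_z(M)$ onto $V=M|_\Delta\cong\H^2$. Hence $\psi_1,\psi_2,\partial_z\psi_1,\partial_{\bar z}\psi_2$ restrict to a periodic complex frame of $V$.

The first two vectors span a quaternionic line bundle $L\subset T^2\times V$. By \eqref{eq:dirac} we have $d\psi_1\equiv\partial_z\psi_1\,dz\neq0$ modulo $L$, so that $L$ is a conformal immersion. The restrictions to $L$ of linear forms on $V$ solve \eqref{eq:dirac}. Thus \eqref{eq:dirac} is the canonical holomorphic structure of $L^{-1}$. Since it has degree zero, its Willmore energy is $W(f)$, see \cite{FLPP}, and \eqref{eq:energy} gives the claim.
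\end{proof}

\subsection{The parity condition}

Assume now that $\Sigma$ has a holomorphic involution $\sigma$ which commutes with $\rho$, fixes $o$ and satisfies $h\circ\sigma=h^{-1}$. Let $\pi:\Sigma\to\Sigma'=\Sigma/\sigma$ be the quotient. We call the components of the fixed set of $\rho$ on $\Sigma'$ the \emph{ovals}. Over an oval we have $\rho(p)=\sigma(p)$, so that $\pi$ is unramified there and $h(p)$ is unitary.

\begin{theorem}\label{thm:three}
Let $W(\Sigma)<8\pi$, and let $\Delta=\pi^*\Delta'$ be a closing divisor of degree $4$. If $\Delta'$ has even degree on every oval, then there is a $W^{2,2}$ conformal immersion $f:T^2\to S^3$ with $W(f)\le W(\Sigma)$.
\end{theorem}

\begin{proof}
The $\sigma$--odd sections of $K_\Sigma(\Delta+2o+2\infty)$ form a real line bundle $M'$ of degree $g+3$ on $\Sigma'$, with $\pi^*M'=K_\Sigma(\Delta+2o+2\infty)$. We first find a quaternionic bundle $M$ whose norm $\Nm M$ is $M'$.

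For any quaternionic $M$ the norm is a real bundle. At a point $\pi(p)$ of an oval its real part is spanned by $i\,e\otimes je$, $e\in M_p$. The ray of this vector is independent of $e$, and it is reversed when $p$ is replaced by $\sigma(p)$. An odd differential changes sign in the same way. Hence $\Nm M$ and the bundle of odd holomorphic differentials have the same Stiefel--Whitney class on each oval. By the parity assumption so do $\Nm M$ and $M'$.

Real line bundles with given degree and given Stiefel--Whitney classes form a connected set \cite{GH}. Moreover, $\Nm$ is surjective between the identity components of the real Jacobians, because $\Nm\circ\pi^*=2$. Thus we can choose $M$ with a real isomorphism $\Nm M\cong M'$.

Now $\psi\otimes\sigma^*\tilde\psi$ is a differential for local sections $\psi,\tilde\psi$ of $M$. The sum of its residues on $\Delta$ defines a non--degenerate bilinear form $\beta$ on $V=M|_\Delta$. It is alternating since $\psi\otimes\sigma^*\psi$ is odd, and $\beta(j\cdot,j\cdot)=\bar\beta$. Therefore $v\mapsto\beta(v,jv)$ is a non--degenerate quaternionic Hermitian form. The differential $\psi_1\otimes\sigma^*\psi_2$ is holomorphic at $o$ and $\infty$, since the essential singularities cancel. By the residue theorem $L$ is null wherever \eqref{eq:nonspecial} holds, that is, $L$ lies there in a fixed 3--sphere.

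The bundle $M$ need not be generic. However, the flow tangent to the Abel map at $o$ is never contained in the theta divisor \cite[Proposition 8.6]{SW}. The theta function is holomorphic in $(z,\bar z)$, so that \eqref{eq:nonspecial} holds on an open dense subset of $T^2$.

Approximate $M$ by bundles which satisfy \eqref{eq:nonspecial} everywhere. The immersions $f_k$ of Theorem \ref{thm:four} have energy $W(\Sigma)$ and converge to $L$ on this subset. By Theorem \ref{thm:analysis} there are M\"obius transformations $\Phi_k$ such that a subsequence of $\Phi_k\circ f_k$ converges to a $W^{2,2}$ conformal immersion $f$ with $W(f)\le W(\Sigma)$. The $\Phi_k$ are bounded, since otherwise $f$ would be constant on an open set. Hence $f$ is a M\"obius transform of $L$ on a dense set, and it lies in a 3--sphere.
\end{proof}

\section{Minimisers in the 4--sphere}\label{sec:four}

In this section $f$ is constrained Willmore with $W(f)<8\pi$, and $\mu$ has degree $4$. The function
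\[
\varphi=i\,\frac{\mu+1}{\mu-1}
\]
is real, its polar divisor is $\Delta=\mu^*(1)$, and $\varphi(o)=\pm i$. We assume that there is a real holomorphic differential $\omega\neq0$ on $\Sigma$ which vanishes on $2\Delta$, and deform $\Sigma$ so that the energy decreases.

For later use we treat at the same time the \emph{symmetric case}. By this we mean that $f$ lies in $S^3$, and that $\omega$ is even and vanishes on $3\Delta$.

\subsection{The discriminant}

Let $\tilde X$ be the blow--up of $X$ at $1$, with exceptional curve $E$. Near $E$ we use coordinates $(u,w)$ such that $(uw,w)$ are real linear coordinates on $X$. Then $E=\{w=0\}$ and $\sigma(u,w)=(u,-w)$, and $\Omega/w$ is a volume form. By Corollary \ref{cor:mult} the pull--back of $E$ to $\Sigma$ is $\Delta$. Residues are taken with respect to $\Omega$ unless stated otherwise.

\begin{lemma}\label{lem:E}
Let $R$ be meromorphic near $1\in X$, with at most a simple pole along $Y$ and no other poles. If $\Res R$ is holomorphic on $\Sigma$, then $R$ has at most a simple pole along $E$. If $\Res R$ vanishes on $\Delta$, then $R$ has no pole along $E$. If $\Res R$ vanishes on $2\Delta$, then $R$ is constant along $E$.
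\end{lemma}

\begin{proof}
Write $R=D/F$, where $F$ has order $4$. We may assume that $D$ has order $d\le4$. On $\tilde X$ we have $R=w^{d-4}\tilde D/\tilde F$, and $\Res R$ is $w^{d-3}\tilde D$ times a generator of the dualising sheaf of the strict transform.

Suppose that $\Res R/w^k$ is holomorphic on $\Sigma$ for some $k>d-3$. Then it is a section of this sheaf, so that $\tilde D$ lies in the ideal $(w,\tilde F)$ at every point of $E$. Thus the leading form of $F$ divides that of $D$. This forces $d=4$, and $R$ is constant along $E$. The three claims are the cases $k=0,1,2$.
\end{proof}

Let $\lambda_1,\lambda_2$ be a basis of $\Lambda$. For large $m$ let $\gamma_m$ be the loop around $o$ on which $x$ runs through the boundary of the parallelogram with vertices $\bar y_0+(m+\frac12)(\pm\lambda_1\pm\lambda_2)$.

\begin{theorem}\label{thm:disc}
There are real meromorphic functions $R_0,R_1,R_2$ on $X$, with a simple pole along $Y$ and no other poles, such that $\Res R_k=\varphi^k\omega$ and the following hold.
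\begin{enumerate}
\item $R_0$ vanishes along $E$. In the symmetric case all $R_k$ are even, and $R_1$ vanishes along $E$ too.
\item The \emph{discriminant} $G=R_1^2-R_0R_2$ has at most a simple pole along $Y$ and no pole along $E$. In the symmetric case it vanishes along $2E$.
\item The differential $\vartheta=\Res G$ satisfies $\int_{\gamma_m}|\vartheta|\to0$ and $\int_{\rho\gamma_m}|\vartheta|\to0$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $x:\Sigma\setminus\{o\}\to\C/\Lambda$ is holomorphic. It is a coordinate at $\infty$ because $c\neq0$. Put $a=\omega/(i\,dx)$, and define for $P\in X$
\[
\hat R_k(P)=\sum_{x(q)\equiv x(P)}\frac{\varphi(q)^k\,a(q)}{\bar s(P)-\bar s(q)}\,.
\]
If $P$ and $h(q)$ are lifted to $\C^2$ with the same $x$, the denominator is $y(P)-y(q)$, which is holomorphic. The points $q$ near $o$ are indexed by $\lambda\in\Lambda$ and contribute terms of size $O(|\lambda|^{-3})$, so that the sum converges locally uniformly. A term with $q$ near $\infty$ extends holomorphically. The ramification points of $x$ cause no poles, since the trace of a holomorphic differential is holomorphic. Hence $\hat R_k$ has only a simple pole along $Y$, with residue $\varphi^k\omega$. If $\varphi$ and $\omega$ are even, so is $\hat R_k$.

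The double pole of $\hat R_1^2-\hat R_0\hat R_2$ cancels, and its residue is
\begin{equation}\label{eq:theta}
\hat\vartheta(p)=-\omega(p)\sum_{\substack{x(q)\equiv x(p)\\ q\neq p}}\frac{(\varphi(p)-\varphi(q))^2\,a(q)}{\bar s(p)-\bar s(q)}\,.
\end{equation}
We claim that the sum is bounded on $\gamma_m\cup\rho\gamma_m$, uniformly in $m$. None of the points $q$ is close to $\infty$. On $\gamma_m$ this holds because $x(p)$ stays away from $\bar y_0+\Lambda$, and on $\rho\gamma_m$ because $x$ is a coordinate at $\infty$.

For the points $q$ close to $o$ the sum $\sum|a(q)|$ is bounded. Up to a small error, $s(p)-s(q)$ is a non--zero element of $\Lambda$ if $p\in\gamma_m$, and an element of $x(\rho p)-\bar y_0+\Lambda$ if $p\in\rho\gamma_m$. In both cases it is bounded away from zero. The remaining points $q$ lie in a fixed compact subset of $\Sigma\setminus\{o,\infty\}$, whereas $|s(p)|\to\infty$. Their contribution is the trace of a uniformly bounded holomorphic differential, and the claim follows. Since $\omega$ is holomorphic at $o$ and $\infty$, we obtain (3) for $\hat\vartheta$.

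Now write $\hat R_k=R_k+iR_k^\sharp$ with real $R_k,R_k^\sharp$. The residues are real, so that $R_k^\sharp$ is holomorphic. Thus $\Res(R_1^2-R_0R_2)$ is the real part of $\hat\vartheta$ with respect to $\rho$, and it satisfies (3).

By Lemma \ref{lem:E} the function $R_0$ is a real constant along $E$, and so is $R_1$ in the symmetric case. We subtract these constants. This changes $\vartheta$ by a holomorphic differential on $\Sigma$ and preserves (3). Finally, (2) follows from Lemma \ref{lem:E}, since even functions have even order along $E$.
\end{proof}

\subsection{Deformations of the spectral curve}

Let $\mathcal J$ be a finite set of distant nodes. We denote by $C_{\mathcal J}$ the compact curve obtained from the strict transform of $Y$ in $\tilde X$ by separating the distant nodes which are not in $\mathcal J$, and adding $o$ and $\infty$. Let $Z$ be the finite singular set of $C_\emptyset$.

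We embed $C=C_{\mathcal J}$ into a smooth complex surface. Away from $o$ and $\infty$ we pull back a neighbourhood of its image in $\tilde X$. At $o$ we attach the chart with coordinates $(1/x,\,x(y-y_0))$, and at $\infty$ the conjugate chart. A nearby curve then again has an expansion $y=y_0+c/x+\dots$, with a new value of $c$. The involution $\rho$ acts on this surface, and so does $\sigma$ in the symmetric case if $\mathcal J$ is $\sigma$--invariant.

The form $\Omega$ has a simple zero along $E$, and simple poles along $1/x=0$ and $1/y=0$. Thus $\Res$ identifies the normal bundle of $C$ as
\[
\Nn=\mathcal O_C(C)\cong K_C(o+\infty-E)\,.
\]
A family of curves $F+t\delta+O(t^2)=0$ has tangent $\Res(\delta/F)$. The residue of this differential at $o$ is a non--zero multiple of the derivative of the energy.

We call $\delta(P)$ the \emph{value} of the section at a singular point $P$, and put $\Nn'=\Nn$. In the symmetric case we put instead $\Nn'=\Nn(-2E)$, and at points of $E$ the value is $(\delta/w^2)(P)$. By our choice of $F$, the sign of the value of a real section at a real point is well defined. At the other fixed points of $\sigma\rho$ we fix any local equation which is real for $\sigma\rho$.

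\begin{prop}\label{prop:sign}
The value of $\vartheta$ is positive at all but finitely many distant nodes, and non--negative at every real singular point outside $E$. If we are not in the symmetric case, it is also non--negative at the real singular points on $E$.
\end{prop}

\begin{proof}
Outside $E$ we apply Lemma \ref{lem:local} with $\alpha=\omega$ and $\chi=\varphi$. At a point of $E$ we apply it to $R_0/w$, $R_1$, $wR_2$ and the volume form $\Omega/w$, with $\alpha=\omega/w^2$ and $\chi=w\varphi$.

Only double points can have a non--zero value. An isolated real double point has the real normal form $F=v^2+u^{2l}$, and its preimages are $p$ and $\rho(p)$. By \eqref{eq:local} the value is a positive multiple of
\[
(\Im\chi(p))^2\,\Big|\frac{\alpha}{du}(p)\Big|^2\,.
\]
This is positive for $p\neq o$ near $o$, because $\varphi(o)=\pm i$.
\end{proof}

From now on we count the finitely many exceptions as points of $Z$. The differential $\vartheta$ then opens all distant nodes. We replace it by one which opens only finitely many.

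\begin{theorem}\label{thm:deform}
Choose a sign at each point of $Z$ which is fixed by $\rho$ and at which $\vartheta$ has value zero. In the symmetric case do the same for $\sigma\rho$, and choose the signs invariantly under $\sigma$.

Then for some $\mathcal J$ there is a real analytic family of $\rho$--invariant curves $C_t$ with $C_0=C_{\mathcal J}$ and the following properties.
\begin{enumerate}
\item The energy has negative derivative at $t=0$.
\item The tangent has non--zero value at every singular point, and positive value at the nodes in $\mathcal J$. At the points of $Z$ fixed by $\rho$, or by $\sigma\rho$ in the symmetric case, its value has the sign of the value of $\vartheta$, or the chosen sign if that is zero.
\item In the symmetric case $C_t$ is $\sigma$--invariant, and the divisor $C_t\cap E$ on $E$ is constant.
\end{enumerate}
For small $t\neq0$ the curve $C_t$ is irreducible. It is smooth, except on $E$ in the symmetric case.
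\end{theorem}

\begin{proof}
Let $I$ be the ideal of $Z$. On $C_\emptyset$ consider the finite dimensional space
\[
\Psi=\Hom\big(I\Nn'(-o-\infty),K_{C_\emptyset}\big)=H^1\big(I\Nn'(-o-\infty)\big)^*\,.
\]
It consists of meromorphic functions on $\Sigma$ with poles only over $Z\cup E$, and it contains the constants. For $\psi\in\Psi$ put $\ell_\lambda(\psi)=\psi(p_\lambda)-\psi(\rho p_\lambda)$.

If $\psi$ is not constant, then \eqref{eq:nodes} gives
\[
\psi(p_\lambda)-\psi(o)\sim a_1\lambda^{-k}\,,\qquad
\psi(\rho p_\lambda)-\psi(\infty)\sim a_2\bar\lambda^{-l}
\]
with $a_1,a_2\neq0$ and $k,l\ge1$. If all $\ell_\lambda(\psi)$ vanished, then $k=l$ and $(\lambda/\bar\lambda)^k$ would converge as $\lambda\to\infty$, which is false. Hence there is a finite set $\mathcal J_0$ such that the $\ell_\lambda$, $\lambda\in\mathcal J_0$, span $(\Psi/\C)^*$. On $C_{\mathcal J}$ with $\mathcal J\supset\mathcal J_0$, Serre duality therefore gives
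\begin{equation}\label{eq:vanish}
H^1(I\Nn')=0\,,\qquad\dim H^1\big(I\Nn'(-o-\infty)\big)=1\,.
\end{equation}

Next we truncate $\vartheta$. It has opposite residues $\pm r_\lambda$ at $p_\lambda$ and $\rho(p_\lambda)$. Let $\nu(\psi)$ be the sum of the residues of $\psi\vartheta$ over $Z\cup E$, so that $\nu(1)=0$. Let $\mathcal J_m$ be the set of distant nodes between $\gamma_m$ and $\rho\gamma_m$. By the residue theorem and Theorem \ref{thm:disc},
\begin{equation}\label{eq:sumrule}
\nu+\sum_{\lambda\in\mathcal J_m}r_\lambda\ell_\lambda\longrightarrow0\quad\text{in }(\Psi/\C)^*\,.
\end{equation}
For large $m$ we can make the left hand side zero by an arbitrarily small change of the $r_\lambda$ with $\lambda\in\mathcal J_0$. By Serre duality, this is the condition for a differential with these residues, and with the values of $\vartheta$ on $Z$, to exist.

We average this differential over $\rho$, and over $\sigma$ in the symmetric case. The result is a section $\vartheta_0$ of $\Nn'$ on $C_{\mathcal J}$, where $\mathcal J=\mathcal J_m$, or $\mathcal J=\mathcal J_m\cup\sigma\mathcal J_m$ in the symmetric case. It is holomorphic at $o$ and $\infty$, has the values of $\vartheta$ on $Z$, and has positive value at every node in $\mathcal J$.

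By \eqref{eq:vanish} a section of $\Nn'$ can take arbitrary values on $Z$, and there is a section of $I\Nn'$ with non--zero residue at $o$. Averaging again, we find a real section $\vartheta_1$, even in the symmetric case, which lowers the energy and has non--zero values on $Z$ with the chosen signs. For small $\varepsilon>0$ the section $\vartheta_0+\varepsilon\vartheta_1$ satisfies (1) and (2).

It remains to integrate this section. By \eqref{eq:vanish} we have $H^1(\Nn)=0$. Thus the Douady space of compact curves in our surface is smooth at $C_{\mathcal J}$, with tangent space $H^0(\Nn)$, see \cite{BF}. In the symmetric case also $H^1(\Nn(-E))=0$, so that the curves with the same intersection with $E$ form a submanifold with tangent space $H^0(\Nn(-E))$. The fixed set of the involutions is a real analytic submanifold whose tangent space consists of the invariant sections. This gives $C_t$.

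Irreducibility is an open condition. If $F_t$ is a local equation of $C_t$, then $\partial_tF_t$ vanishes along any arc of singular points on which $t$ is not constant. By (2) there is no such arc, except inside $E$ in the symmetric case.
\end{proof}

\subsection{The genus bound}

\begin{theorem}\label{thm:main4}
A minimiser in $S^4$ with $W<8\pi$ has spectral genus at most $6$.
\end{theorem}

\begin{proof}
Assume that $g\ge7$. By Corollary \ref{cor:mult} the function $\mu$ has degree $4$. Since $1,\varphi,\varphi^2$ have poles bounded by $2\Delta$, the Riemann--Roch theorem gives
\[
h^0(K_\Sigma-2\Delta)=g-9+h^0(2\Delta)\ge g-6>0\,.
\]
Thus there is a real $\omega\neq0$ which vanishes on $2\Delta$. We apply Theorem \ref{thm:deform}, without the symmetry $\sigma$ and with positive signs.

By Proposition \ref{prop:sign}, near each real point of $C_0$ the curve $C_t$ has an equation $F+t(\delta+O(t))=0$, where $F\ge0$ and $\delta>0$ at real points. Hence $C_t$ has no real points for small $t>0$. It therefore gives spectral data, and its intersection with $E$ is a closing divisor of degree $4$. By Theorem \ref{thm:four} there is a conformal immersion of $T^2$ with smaller energy, which is a contradiction.
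\end{proof}

\section{Minimisers in the 3--sphere}\label{sec:three}

We now let $f:T^2\to S^3$ be constrained Willmore with $W(f)<8\pi$, and assume again that $\mu$ has degree $4$. By Lemma \ref{lem:sigma} the function $\varphi$ descends to a function of degree $2$ on $\Sigma'=\Sigma/\sigma$. We denote its polar divisor by $\Delta'$, so that $\Delta=\pi^*\Delta'$, and the genus of $\Sigma'$ by $g'$.

At a fixed point of $\sigma$ with $h=1$, the map $\log h$ would vanish to odd order, whereas $\pi^*\Delta'$ has even order there. Hence $\Delta$ contains no fixed point. By Corollary \ref{cor:mult} there are at most six fixed points besides $o$ and $\infty$, and the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:RH}
g\le2g'+3\,.
\end{equation}

\subsection{The closing points}

Near $E$ the quotient $\tilde X/\sigma$ is smooth, with coordinates $(u,\zeta)$ where $\zeta=w^2$, and $\Omega$ is a volume form on it. The strict transform of $Y$ descends to a curve $Y'=\{F(u,\zeta)=0\}$ with normalisation $\Sigma'$, on which $\zeta$ has divisor $2\Delta'$. In particular, every root of $F(u,0)$ has even multiplicity. For real $u$, the half plane $\zeta\ge0$ corresponds to real multipliers and the half plane $\zeta\le0$ to unitary ones.

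\begin{lemma}\label{lem:closing}
In the symmetric case, the value of $\vartheta$ is non--negative at every real point $P\in E$ at which $Y'$ is singular.
\end{lemma}

\begin{proof}
Write $R_0=\zeta D_0/F$, $R_1=\zeta D_1/F$ and $R_2=D_2/F$. The value is $\delta(P)$, where
\[
D_0D_2=\zeta D_1^2-\delta F\,.
\]
The residues of the $D_k/F$ are $\omega/\zeta$, $\varphi\omega/\zeta$ and $\varphi^2\omega$. These are holomorphic on $\Sigma'$, so that the $D_k$ lie in the adjoint ideal of $Y'$. Thus $\delta(P)=0$ unless $P$ is a double point.

Suppose that $\delta(P)<0$. Then $D_0$ and $D_2$ have order exactly one at $P$, and $D_0D_2>0$ at nearby real points with $\zeta>0$. Hence $dD_0$ and $dD_2$ are multiples of $d\zeta$ at $P$, and the quadratic part of $F$ is a multiple of $\zeta^2$.

Centre $u$ at $P$. On each branch the order of $u$ is then $1$ or $2$, and the order of $\zeta$ is even and larger. Thus the divisor of $u$ over $P$ is at most $\Delta'$, and $\omega/(u\zeta)$ is holomorphic. It follows that $D_0$ is, modulo $F$, the product of $u$ and an element of the adjoint ideal. Hence $D_0$ has order at least two, which is a contradiction.
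\end{proof}

\subsection{Orienting the ovals}

We say that $f$ is \emph{hyperbolic} if $Y'$ meets $E$ in two distinct real points. Then $\Delta'=p'+q'$ consists of two points on ovals. This is the only case in which a deformation can violate the parity condition.

A real differential on $\Sigma'$ orients the ovals away from its zeros. The orientation is reversed at the zeros of odd order, which are its \emph{sources} and \emph{sinks}. Lifting to $\Sigma$ and applying $h$, we obtain a 1--chain in the torus $U\subset X$ of unitary multipliers.

\begin{prop}\label{prop:omega}
Let $f$ be hyperbolic and $g'\ge4$. Then there is a real holomorphic differential $\omega\neq0$ on $\Sigma'$ which has zeros of odd order at least three at $p'$ and $q'$, and whose 1--chain in $U$ is a cycle.
\end{prop}

\begin{proof}
Since $\Sigma'$ is hyperelliptic, there is a real differential $\omega_0$ with divisor $(g'-1)\Delta'$. Holomorphic differentials are odd under the hyperelliptic involution, which therefore exchanges sources and sinks. In particular, the boundary contributions of $p'$ and $q'$ cancel at $1\in U$.

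If $g'$ is even we take $\omega=\omega_0$. If $g'$ is odd we take $\omega=(\varphi-r)\omega_0$ for some $r\in\R$. This has the required properties if no point of an oval has $\varphi=r$. We may thus assume that $\varphi$ maps the ovals onto $\R\P^1$. Then $\varphi$ has no real branch point, and since $g'$ is odd there are two ovals. Each of them is mapped bijectively onto the unit circle by $\mu$.

Along the oval through $p'$, the eigenlines of the holonomy span a continuous $2\pi$--periodic family of quaternionic lines $l_\theta\subset\H^2$, where $\mu=e^{i\theta}$. The forms of Lemma \ref{lem:sigma} satisfy $B_{\theta+2\pi}=-B_\theta$. Hence $l_{\theta_0}$ is null for $B_{\theta_0}$ for some $\theta_0$, and then $\H^2/l_{\theta_0}$ is dual to $l_{\theta_0}$. The holonomy has unitary eigenvalues $h_0^{\pm1}$ on $l_{\theta_0}$, and so it has the same eigenvalues on the quotient.

If $\theta_0\in2\pi\Z$, the same argument applies to the derivatives of the holonomy in $\theta$, which are skew for $B$. It shows that all four branches of $Y$ at $1$ have the same tangent. This is impossible since $f$ is hyperbolic.

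Thus the value $r$ of $\varphi$ at $\mu=e^{i\theta_0}$ is finite. The two zeros of $\varphi-r$ on $\Sigma'$ are a source and a sink. Both lie over $h_0^{\pm1}$, so that their boundary contributions cancel.
\end{proof}

\subsection{The genus bound}

\begin{theorem}\label{thm:main3}
For a minimiser in $S^3$ with $W<8\pi$, the quotient $\Sigma/\sigma$ has genus at most $3$, and the spectral genus is at most $9$.
\end{theorem}

\begin{proof}
If $\mu$ has degree $2$, then $\Sigma/\sigma$ is rational and $g\le5$. Otherwise it suffices by \eqref{eq:RH} to exclude $g'\ge4$. If $f$ is hyperbolic we take $\omega$ from Proposition \ref{prop:omega}, and otherwise we take a real differential with divisor $(g'-1)\Delta'$. Its pull--back to $\Sigma$ puts us in the symmetric case. We apply Theorem \ref{thm:deform} with positive signs at the real points. The other signs are arbitrary unless $f$ is hyperbolic, and in that case we choose them below. Let $t>0$ be small.

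Near a point $P\in E$ of $C_0$ the quotient of $C_t$ has an equation
\begin{equation}\label{eq:nearE}
F_t=F(u,\zeta)+t\zeta\,(\delta+O(t))\,.
\end{equation}
We have $\partial_\zeta F_t(P)\neq0$. If $Y'$ is smooth at $P$, this holds because $F_u(P)=0$, and otherwise because $\delta(P)\neq0$. Since $F(u,0)$ has even order, $C_t$ has two branches at $P$, which are exchanged by $\sigma$. If $P$ is real, then $F_t>0$ at nearby real points with $\zeta>0$. For singular $Y'$ this is Lemma \ref{lem:closing}, and for smooth $Y'$ it follows from $F_\zeta(P)>0$.

Outside $E$ the curve $C_t$ has no real points, by this and Proposition \ref{prop:sign}. Thus $\rho$ has no fixed points on its normalisation $\Sigma_t$. We obtain spectral data with an involution $\sigma$, with energy less than $W(f)$, and with a closing divisor $\pi^*\Delta'_t$ of degree $4$. By Theorems \ref{thm:three} and \ref{thm:analysis} we reach a contradiction once we verify the parity condition.

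If $f$ is not hyperbolic, then $\Delta'_t$ is twice a point or a pair of conjugate points, and the condition holds. Let now $f$ be hyperbolic. The cycle in $U$ given by $\omega$ is invariant under $\sigma$, which acts by $-1$ on $H_1(U,\Z)$. Hence the cycle bounds: there is a locally constant function
\[
n:U\setminus Y\to\Z
\]
which increases by one on crossing the cycle from right to left. The difference $n\circ\sigma-n$ is constant, and thus zero.

The real part of $E$ is divided by $Y'$ into two arcs. A small half circle in $\zeta\le0$ around one of the dividing points crosses an oval twice, on either side of a source or a sink. Hence the values of $n$ next to the two arcs differ by $2$, and we normalise them to be $\pm1$. Let $O$ be the region in which $n$ is odd. Locally $O=\{F>0\}$ for a local equation of suitable sign, and we define $O_t=\{F_t>0\}$ accordingly.

We claim that the remaining signs can be chosen so that the sign of $n$ on $O$ extends to a locally constant, $\sigma$--invariant sign on $O_t$. Away from the singular points the region moves by an isotopy. Near a singular point $P$ it either shrinks or grows, according to the sign of the value of the tangent. An obstruction arises only if it grows and joins sectors of $O$ with different $n$. There are the following cases.
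\begin{enumerate}
\item If $P\in E$ and $Y'$ is smooth at $P$, nothing changes topologically. If $Y'$ is singular at $P\in E$, then $O$ shrinks by \eqref{eq:nearE}, since $\delta>0$ and $\zeta<0$.
\item If $P$ has order two in $X$, it is a double point by Corollary \ref{cor:mult}. If there are two sectors of $O$ at $P$, they are exchanged by $\sigma$ and have the same $n$.
\item At any other point where $\vartheta$ has value zero, we choose the sign so that $O$ shrinks.
\item The remaining points are double points by Lemma \ref{lem:local}. There is at most one sector of $O$, unless $Y$ is given by $F=v^2-u^{2l}$ in real coordinates on $U$. In that case \eqref{eq:local} shows that $\omega$ vanishes on neither branch. If both branches are oriented in the same direction of $u$, the value is negative. The deformation then joins the two sectors between the branches, which have the same $n$. If the branches have opposite directions, the value is positive. The deformation then joins the sectors above and below both branches, which again have the same $n$.
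\end{enumerate}
We give the positive sign to any new small component of $O_t$. This proves the claim.

Finally, we orient the boundary of $O_t$ outside $E$ by its boundary orientation multiplied by this sign. The orientation is $\sigma$--invariant, so that it descends to the ovals of $\Sigma_t/\sigma$ away from $\Delta_t'$. At a point of $\Delta'_t$ the oval is a curve $\zeta=-\kappa u^2+\dots$ with $\kappa>0$. The region $O_t$ lies between this curve and $\zeta=0$, and its parts with $u>0$ and $u<0$ carry opposite signs. Thus the orientation is reversed exactly at the points of $\Delta'_t$. On each oval the number of reversals is even, which is the parity condition.
\end{proof}

\section{Conclusion}

We have shown that the rank four associated family controls the complexity of a minimiser even when it does not reduce to the rank two family of a CMC surface. The spectral parameter gives a function $\varphi$ of degree four on the spectral curve. If the genus is large, the relation $(\varphi\omega)^2=\omega\cdot\varphi^2\omega$ between holomorphic differentials leads to a conformal torus of smaller energy.

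Theorems \ref{thm:analysis}, \ref{thm:main4} and \ref{thm:main3}, together with the inequality $w_4\le8\pi$ of \cite{LS}, give our result.

\begin{theorem}
Let $T^2$ be a torus with any conformal structure, and let $w_n$ be the infimum of the Willmore energy over its conformal immersions into $S^n$.
\begin{enumerate}
\item Either $w_4=8\pi$, or $w_4$ is attained and every minimiser in $S^4$ has spectral genus at most $6$.
\item If $w_3<8\pi$, then $w_3$ is attained and every minimiser in $S^3$ has spectral genus at most $9$. The quotient of its spectral curve by the involution $\sigma$ has genus at most $3$.
\end{enumerate}
\end{theorem}

Our competitors are close to the given torus in their spectral data, but not necessarily as immersions. The theorem therefore makes no statement about local minimisers, and it leaves open the stability conjecture of \cite{HP}.

\end{document}
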